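# Optimal Synchronization in Gradient Networks of Finite Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupling schemes based on local information can improve the synchronizability of a network, but the optimal spectrum, in which all nonzero eigenvalues coincide, has so far come from global constructions. We determine how far a node must see for this optimum to be reached. Consider uncorrelated scale-free networks with $N$ nodes, degree exponent $2<\gamma\le3$ and minimum degree $d\ge3$. The required range is $\log_{d-1}\ln N$, up to an additive constant. Above this range, a simple gradient scheme has eigenratio exactly 1 with high probability. Below it, no local choice of nonnegative weights is optimal. Moreover, no such choice, however asymmetric, has a spectral gap per unit input asymptotically above $1-2\sqrt{d-1}/d$. For $\gamma>3$, schemes with normalized inputs need a range of order $\ln N$ even to come reliably close to the optimum. Strong degree heterogeneity therefore reduces the required range exponentially.

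## I. Introduction

The synchronizability of an oscillator network is governed by the eigenvalues of its coupling matrix [1]. With equal weights on all links, a broad degree distribution spreads these eigenvalues and hinders synchronization [2]. Several weighting schemes were designed to remove this handicap. The M-scheme [3] normalizes the input of each node by its degree, the C-scheme [4] uses link betweenness, and the H-scheme [5] favors the direction from old nodes to young ones.

Wang, Lai and Lai [6] interpreted such asymmetric couplings as gradient networks [7]. In their scheme (the W-scheme below), node $i$ gives its neighbor $j$ a weight proportional to $k_j^\beta$, where $k_j$ is the degree of $j$. They found numerically that this outperforms the earlier schemes on scale-free networks. They also identified its main weakness: a strong gradient can break the network into separate trees, one for each local maximum of the degree.

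The best possible spectrum is known. Nishikawa and Motter [8] showed that an oriented spanning tree makes all nonzero eigenvalues equal, and later work describes the optimal networks in more detail [9,10]. These constructions use the whole network. So do the sequential orientation methods of Ref. [11]. Distributed optimization methods [12] communicate only along links, but they iterate until information has crossed the network. This leaves a basic question: *how far must a node see in order to choose optimal couplings?*

We answer it for uncorrelated scale-free networks with minimum degree $d\ge3$. Put

$$r_*=\log_{d-1}\ln N,\qquad \rho_d=\frac{2\sqrt{d-1}}{d}.$$

1. For $2<\gamma\le3$, a gradient scheme of range $r_*+O(1)$ does not break and is exactly optimal (Theorem 1).
2. At ranges shorter by a constant, no scheme is optimal, and the spectral gap per unit input is at most about $1-\rho_d$ (Theorem 2). The bound covers all randomized rules and all directed nonnegative weights.
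3. For $\gamma>3$, schemes with normalized inputs need a range of order $\ln N$ (Theorem 3).

Two earlier results on random graphs are close to Theorem 1. Blondel et al. [13] found that the probability for a hub to dominate its immediate neighbors has a transition at $\gamma=3$. Caravenna, Garavaglia and van der Hofstad [14] showed that, for $2<\gamma<3$, regions of minimum degree and radius about $r_*$ contribute to the diameter.

The number $\rho_d$ comes from the Alon–Boppana bound, whose weighted versions treat symmetric weights [15]. No such bound holds for arbitrary directed weights, as the spanning tree shows. We recover it from locality, by a reduction to the sinkless orientation problem of distributed computing [16]. To our knowledge this reduction and the three theorems are new.

Section II defines the networks and the local schemes. Section III constructs the coupling matrix, and Sec. IV shows that its gradient network does not break. Section V bounds the synchronizability of all schemes of shorter range. Section VI treats $\gamma>3$, and Sec. VII discusses the results.

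## II. Networks and Local Coupling Schemes

We consider oscillators obeying

$$\dot{\mathbf x}_i=\mathbf F(\mathbf x_i)-g\sum_{j=1}^N G_{ij}\mathbf H(\mathbf x_j),\qquad G_{ij}=-w_{ij}\ \ (j\neq i),\qquad G_{ii}=\sum_{j\ne i}w_{ij}.$$

The weights $w_{ij}\ge0$ vanish unless $i$ and $j$ are distinct neighbors. Order the eigenvalues of $G$ by their real parts, with $\lambda_1=0$. The synchronous state is linearly stable when $g\lambda_2,\dots,g\lambda_N$ lie in a region determined by $\mathbf F$ and $\mathbf H$ [1], whether or not $G$ is diagonalizable [8].

The usual measures are the gap $\operatorname{Re}\lambda_2$ and the eigenratio $R=\operatorname{Re}\lambda_N/\operatorname{Re}\lambda_2$. We use three further terms.

- $G$ is *optimal* if $\lambda_2=\dots=\lambda_N>0$.
- $G$ has *unit inputs* if every $G_{ii}$ is 1 or 0. A node with $G_{ii}=0$ is a *leader*. Two leaders force $\lambda_2=0$.
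- $G$ is *symmetrizable* if $h_iw_{ij}=h_jw_{ji}$ for some positive scalar field $h$. Its spectrum is then real.

The substrate is the configuration model. The degrees $k_i$ are drawn independently from a law $P(k)$ and conditioned to have an even sum $L$. We assume that $P(k)=0$ for $k<d$, where $d\ge3$, and that $P(k)k^\gamma$ lies between two positive constants for $k\ge d$, where $\gamma>2$. The mean degree is $\mu$. Node $i$ has $k_i$ half-edges, and all half-edges are paired uniformly at random. Loops and repeated pairs count toward the degrees but create no additional neighbors. Each node also draws an independent uniform *label* in $[0,1]$.

The *view of range* $r\ge1$ of node $i$ consists of the nodes within distance $r$ of $i$, their degrees and labels, and all pairs that meet a node at distance less than $r$. Views are taken up to isomorphism, so node indices are not seen. A *scheme of range* $r$ is any measurable rule that computes the weights $w_{ij}$ from the view of $i$. The rule may depend on $N$ and on $P$, and the labels allow it to be randomized.

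The M-scheme and the W-scheme have range 1. Both are symmetrizable, the latter with the scalar $h_i=k_i^\beta\sum_{l\sim i}k_l^\beta$ of Ref. [6].

"With high probability" (w.h.p.) means with probability tending to 1 as $N\to\infty$. Conditioning on an even sum preserves such statements. The constants $c$ and $C$ may change from line to line, and they never depend on $N$ or on the scheme.

## III. Constructing the Coupling Matrix

Rank the nodes by degree, breaking ties by label. Let $\operatorname{top}(i)$ be the highest-ranked node within distance $r$ of $i$, and let $D_i$ be its distance from $i$. If $\operatorname{top}(i)=i$, node $i$ is a leader and receives no input. Otherwise its *parent* $i^+$ is the highest-ranked of its neighbors at distance $D_i-1$ from $\operatorname{top}(i)$, and

$$w_{ij}=\begin{cases}1,&j=i^+,\\0,&\text{otherwise.}\end{cases}\tag{1}$$

For $r=1$ this is the $\beta\to\infty$ limit of the W-scheme, apart from the treatment of ties and local maxima.

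The scheme is easy to implement. In each of $r$ rounds, every node sends its neighbors the best pair (degree, label) it has seen. Node $i$ first hears of $\operatorname{top}(i)$ in round $D_i$, and it hears of it from exactly the candidates for $i^+$. This is the classical flooding algorithm for leader election [17], stopped before the winning message has reached all nodes.

*The gradient network is a forest rooted at the leaders.* Indeed, $\operatorname{top}(i)$ lies within distance $r$ of $i^+$. Hence either $\operatorname{top}(i^+)$ outranks $\operatorname{top}(i)$, or they coincide and $D_{i^+}=D_i-1$. The scalar field $(\operatorname{top}(i),-D_i)$, ordered lexicographically, therefore increases strictly from child to parent. Sorting the nodes by this field makes $G$ triangular. The eigenvalue 0 occurs once for each leader, and all other eigenvalues equal 1.

A diagonalizable version is also available. Fix $0<\eta<1/4$ and add to Eq. (1) the reverse weights

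$$w_{i^+i}=\eta/k_{i^+}.\tag{2}$$

This scheme has range $r+1$. If there is one leader, its links form a tree with positive weights in both directions, so $G$ is symmetrizable. Its symmetric form is $\Delta_0+\Delta_1-B-B^{T}$. Here $\Delta_0$ is diagonal with one entry 0 and all others 1, $\Delta_1$ is diagonal with entries in $[0,\eta]$, and $B_{i^+i}=(\eta/k_{i^+})^{1/2}$.

The rows of $B$ have disjoint supports and squared norm at most $\eta$, so $\|B\|\le\sqrt\eta$. Weyl's inequality gives

$$1-2\sqrt\eta\le\lambda_2\le\lambda_N\le(1+\sqrt\eta)^2.\tag{3}$$

These bounds do not depend on $N$ or on the degrees. It remains to count the leaders.

## IV. The Properties of the Gradient Network

**Theorem 1.** *Let $2<\gamma\le3$. There is a constant $K$ such that, for $r\ge r_*+K$, w.h.p. the highest-ranked node is the only leader. The scheme (1) then has $\lambda_2=\dots=\lambda_N=1$, and the scheme (2) satisfies Eq. (3).*

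*Proof.* Number the nodes by rank, so that $k_1\ge k_2\ge\cdots$. Fix $1<p<\gamma-1$ and put $J=\lceil\sqrt{\ln N}\rceil$. W.h.p.

$$\sum_i k_i^p\le CN,\qquad k_j\ge c\sqrt{N/j}\quad\text{for all }j\ge J.\tag{4}$$

The first bound is the law of large numbers. For the second, $\gamma\le3$ gives $\Pr(k\ge x)\ge c'x^{-2}$ for $x\ge1$. If $c$ is small and $c\sqrt{N/j}\ge1$, the number of degrees of at least $c\sqrt{N/j}$ is binomial with mean at least $2j$. It is below $j$ with probability at most $e^{-j/4}$, and we sum over $j\ge J$. From now on we fix degrees and labels satisfying Eq. (4).

Increasing $r$ can only remove leaders. We may thus take the least $r$ with $(d-1)^{r-1}\ge A\ln N$, where $A$ is a large constant. Fix a node $j\ge2$ and put

$$n_j=\big\lceil k_j(d-1)^{r-1}/3\big\rceil .$$

Explore the network from $j$ in breadth-first order, revealing one pair at each step. Stop when a higher-ranked node is hit, when $n_j$ steps have been made, or when all half-edges of the nodes at distance less than $r$ are paired. Call a step a *collision* if its partner half-edge belongs to a node already discovered.

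Each discovered half-edge descends from one of the $k_j$ half-edges of $j$, which defines its branch. A collision touches at most two branches. If there are at most $\lfloor k_j/3\rfloor$ collisions, at least $k_j/3$ branches are untouched. Since all degrees are at least $d$, each untouched branch needs at least $(d-1)^{r-1}$ steps to be exhausted. So if $j$ is a leader, one of two events occurs:

(i) all $n_j$ steps are made, and all miss the higher-ranked nodes;

(ii) there are at least $m_j=\lfloor k_j/3\rfloor+1$ collisions.

The higher-ranked nodes carry at least $(j-1)k_j$ half-edges, all unpaired until the exploration stops. The probability of (i) is therefore at most

$$\exp\left(-\frac{n_j(j-1)k_j}{L}\right)\le\exp\left(-\frac{A(j-1)k_j^2\ln N}{3L}\right).$$

For $j\ge J$, Eq. (4) bounds this by $N^{-cA}$, which is at most $N^{-2}$ for large $A$. For $j<J$ we use $k_j\ge k_J$ and obtain $\exp(-cA\ln N/J)$. The sum over all $j\geq 2$ tends to zero.

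For (ii), Eq. (4) gives $k_1\le(CN)^{1/p}$, so $O(N^{1/p}\ln N)$ nodes are discovered. By Hölder's inequality their total degree is at most $N^{1-(1-1/p)^2+o(1)}$. At least $N$ half-edges stay unpaired. Each step thus collides with conditional probability at most $N^{-2\zeta}$, for some constant $\zeta>0$. Since $n_j/m_j=O(\ln N)$, the probability of (ii) is at most

$$\left(e\,n_jN^{-2\zeta}/m_j\right)^{m_j}\le N^{-\zeta m_j}.$$

This is at most $N^{-2}$ when $k_j\ge6/\zeta$.

When $k_j<6/\zeta$, there are $O(\ln N)$ steps. The nodes discovered before stopping rank below $j$, so they have bounded degree, and each step collides with probability $O(\ln N/N)$. As $m_j\ge2$, the probability of (ii) is $O(\ln^4N/N^2)$. Summing over $j$ completes the proof. ∎

The range $r_*$ is shorter than the radius of the network. For $2<\gamma<3$, half the diameter is asymptotic to $r_*+\ln\ln N/|\ln(\gamma-2)|$ [14]. At $\gamma=3$ the difference is much larger. There $\sum_ik_i^2\le N\ln^2N$ w.h.p., and counting paths shows that a typical view of range $r_*+K$ contains only $\exp[O((\ln\ln N)^2)]$ nodes.

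## V. Synchronizability Analysis of General Local Schemes

We now show that the range in Theorem 1 cannot be shortened by more than a constant, whatever rule is used.

**Theorem 2.** *Let $\gamma>2$ and $\varepsilon>0$. There is a constant $K$ such that every sequence of schemes of range $r\le r_*-K$ has the following properties w.h.p.*

*(a) $\operatorname{Re}\lambda_2\le(1-\rho_d+\varepsilon)\max_iG_{ii}$. In particular, unit inputs imply $R\ge1/(1-\rho_d+\varepsilon)$.*

*(b) If $G$ is symmetrizable, then $\lambda_2\le\left(\frac{1-\rho_d}{1+\rho_d}+\varepsilon\right)\lambda_N$.*

*(c) $G$ is not optimal.*

The proof has three stages. On a regular tree, every local orientation sometimes has a sink. A suitable orientation has sinks only where the weights trap perturbations. Finally, many traps force slow eigenmodes in the whole network.

Let $T$ be the infinite $d$-regular tree with independent uniform labels, and let $B_t$ be the ball of radius $t$ about a node $o$. An *orientation rule of range* $q\ge1$ gives each link one or both of its directions. It must be a measurable, isomorphism-invariant function of the labels within distance $q$ of the ends of the link.

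**Lemma 1.** *For every orientation rule of range $q$, all $d$ links at $o$ point to $o$ with probability at least $\exp[-C(d-1)^q]$.*

This is a quantitative form of the known lower bound for sinkless orientation [16]. The proof uses the game of Marks [18], played on a graph of large girth in the spirit of Ref. [19].

*Proof.* By the Erdős–Sachs theorem [20], there is a $2d$-regular graph $\Gamma$ with girth greater than $2q+2$ and at most $C^q$ vertices. Give its vertices independent uniform labels.

For an ordered pair $(x,y)$ of adjacent vertices, two players grow a tree in $\Gamma$ from the link $xy$, over $q$ rounds. In each round, the first player gives every current leaf on the side of $x$ a set of $d-1$ children, chosen among its $2d-1$ other neighbors. The second player then does the same on the side of $y$. The result is a labelled copy of the $q$-neighborhood of a link of $T$. The second player wins if the rule points this link from $y$ to $x$. Write $y\Rightarrow x$ if the second player has a winning strategy.

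The game is finite and has perfect information. If $y\Rightarrow x$ fails, the player on the side of $x$ can force the direction from $x$ to $y$ while moving first. That player can also force it while moving second, by ignoring the opponent's latest move, so $x\Rightarrow y$. Thus each of the $d|\Gamma|$ links of $\Gamma$ carries at least one such relation. Some vertex $x$ therefore has $d$ neighbors $y_1,\dots,y_d$ with $y_i\Rightarrow x$.

Run these $d$ winning strategies together. In the game for $(x,y_i)$, let the first player open with $\{y_j:j\ne i\}$. In each later round, let the first player copy the moves that the other $d-1$ strategies made in the previous round. This builds a copy of $B_{q+1}$ in $\Gamma$ in which all links at the center point inward.

Such a copy exists for every labelling of $\Gamma$. There are at most $|\Gamma|(2d)^{|B_{q+1}|}$ copies in all, and each fixed copy has independent uniform labels. The union bound gives the claim. ∎

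Now apply a scheme of range $r$ to $T$. Put $Q_{uv}=w_{uv}/G_{uu}$ for neighbors $u,v$, and put $Q_{uv}=1/d$ if $G_{uu}=0$. All other entries are zero, so the rows of $Q$ sum to 1.

Let $S$ be a finite subtree. The principal minors of $Q_S$ involve only the products $Q_{uv}Q_{vu}$. They therefore agree with those of the symmetric matrix $\Sigma_S$ with entries $\sqrt{Q_{uv}Q_{vu}}$. Let $\sigma(S)\le1$ be the common spectral radius of these two matrices. It is nondecreasing in $S$.

**Lemma 2.** *For every $0<\rho_0<\rho_d$ there are constants $t$ and $C$ such that every scheme of range $r$ satisfies*

$$\Pr\big(\sigma(B_t)\ge\rho_0\big)\ge\exp[-C(d-1)^r].$$

*Proof.* Fix $\rho\in(\rho_0,\rho_d)$. Choose $t$ so large that $\kappa=[\rho/(\rho-\rho_0)]^{1/t}$ satisfies $\kappa\rho^2<\rho_d^2$.

For a link $uv$, let $S_j(u,v)$ consist of the nodes on the side of $u$ at distance less than $j$ from $u$. When $\sigma(S_j(u,v))<\rho$, define

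$$m_j(u,v)=\big[(\rho I-Q_{S_j(u,v)})^{-1}\big]_{uu},\qquad z_j(u,v)=Q_{uv}\,m_j(u,v).$$

Let $Z(u,v)$ be the geometric mean of $z_1(u,v),\dots,z_t(u,v)$, or 0 if these are not all defined. Point the link from $v$ to $u$ whenever $Z(v,u)\ge Z(u,v)$. This is an orientation rule of range $r+t-1$. By Lemma 1, it suffices to show that $\sigma(B_t)\ge\rho_0$ whenever all links at $o$ point to $o$.

Suppose instead that $\sigma(B_t)<\rho_0$ and $Z(v,o)\ge Z(o,v)$ for every neighbor $v$ of $o$. The sets $S_{t+1}(o,v)$ and $S_t(v,o)$ lie in $B_t$. Hence every $m_j$ used below lies between $1/\rho$ and $1/(\rho-\rho_0)$. The Schur complement formula gives, for $1\le j\le t$,

$$Q_{ov}=z_{j+1}(o,v)\Big[\rho-\sum_{u\ne v}Q_{ou}\,z_j(u,o)\Big],\tag{5}$$

where $u$ runs over the neighbors of $o$ and the bracket is positive.

Take the geometric mean of Eq. (5) over $j$. For the first factor it equals

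$$Z(o,v)\left[\frac{m_{t+1}(o,v)}{m_1(o,v)}\right]^{1/t}\le\kappa Z(o,v)\le\kappa Z(v,o).$$

For the bracket, two uses of the inequality of arithmetic and geometric means give the upper bound $\rho-\sum_{u\ne v}Q_{ou}Z(u,o)$. Put $a_v=Q_{ov}Z(v,o)$ and $a=\sum_va_v$. After multiplying by $Q_{ov}$ we have

$$Q_{ov}^2\le\kappa\,a_v(\rho-a+a_v).$$

Take square roots, sum over the $d$ neighbors and apply the Cauchy–Schwarz inequality:

$$1=\Big(\sum_vQ_{ov}\Big)^2\le\kappa\,a\,[d\rho-(d-1)a]\le\frac{\kappa d^2\rho^2}{4(d-1)}=\frac{\kappa\rho^2}{\rho_d^2}<1.$$

This is a contradiction. ∎

*Proof of Theorem 2.* Fix $\rho_0<\rho_d$ and $0<\xi<1/4$. Call a copy of $B_t$ in the network a *trap* if its center has the $d$-regular tree $B_{r+t}$ as its view of range $r+t$, and if $\sigma(B_t)\ge\rho_0$.

We first show that, for large $K$, w.h.p. there are $n\ge N^{1-\xi}$ disjoint and mutually nonadjacent traps. W.h.p. $L\le2\mu N$ and at least $P(d)N/2$ nodes have degree $d$. Put $b=|B_{r+t}|\le C(d-1)^{-K}\ln N$ and make $\lfloor P(d)N/(4b)\rfloor$ trials.

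Each trial starts at an untouched node of degree $d$ and explores to depth $r+t$. It is abandoned as soon as a partner half-edge belongs to a touched node or to a node of another degree. A trial touches at most $b$ nodes, so each step continues with conditional probability at least $\theta=dP(d)/(8\mu)$. The labels are fresh. By Lemma 2, each trial yields a trap with conditional probability at least

$$\theta^b\exp[-C(d-1)^r]\ge N^{-\xi/2}$$

once $K$ is large. Comparison with a binomial variable gives the required number of traps.

Next consider one trap $S$, and let $\Delta$ be the diagonal of $G_S$. The block $G_S$ has the same eigenvalues as $\Delta^{1/2}(I-\Sigma_S)\Delta^{1/2}$. Denote the smallest and largest by $\lambda^-$ and $\lambda^+$. We claim that

$$\lambda^-\le(1-\rho_0)\max_iG_{ii},\qquad(1+\rho_0)\lambda^-\le(1-\rho_0)\lambda^+.\tag{6}$$

If $\Delta$ is singular, then $\lambda^-=0$ and both bounds hold. Otherwise let $f$ be a unit Perron vector of $\Sigma_S$, and put $M=1/(f^T\Delta^{-1}f)\le\max_iG_{ii}$. The test vector $\Delta^{-1/2}f$ gives $\lambda^-\le(1-\sigma(S))M$. Reversing its signs on the odd levels of the tree gives $\lambda^+\ge(1+\sigma(S))M$. This proves Eq. (6).

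(a) Rescale so that $\max_iG_{ii}=1$. The matrix $I-G$ is entrywise nonnegative. For $\tau>0$, the diagonal entries of $e^{-\tau G}$ on a trap therefore dominate those of $e^{-\tau G_S}$. Hence

$$n\,e^{-\tau(1-\rho_0)}\le\operatorname{tr}e^{-\tau G}\le1+Ne^{-\tau\operatorname{Re}\lambda_2}.$$

For $\tau=\frac12\ln N$ the left side diverges, and we obtain $\operatorname{Re}\lambda_2\le1-\rho_0+2\xi+o(1)$. With unit inputs, either there are two leaders and $R=\infty$, or $\operatorname{tr}G\ge N-1$ and $\operatorname{Re}\lambda_N\ge1$.

(b) Apply Cauchy interlacing to the symmetric form of $G$, restricted to two nonadjacent traps. Let $S$ be the one with the larger $\lambda^-$. Then $\lambda_2\le\lambda^-(S)$ and $\lambda_N\ge\lambda^+(S)$, and Eq. (6) applies.

(c) Suppose that $\lambda_2=\dots=\lambda_N=\lambda>0$, and put $U=I-G/\lambda$. Then

$$1=\operatorname{tr}U^2=\sum_iU_{ii}^2+\sum_{i\ne j}U_{ij}U_{ji}.$$

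All terms are nonnegative, so $1\ge\sum_S\operatorname{tr}U_S^2$, where the sum runs over the traps. By Eq. (6), each $U_S$ has a real spectrum containing an eigenvalue of modulus at least $\rho_0$. Thus $1\ge n\rho_0^2$, which is false for large $N$.

Taking $\rho_0$ close to $\rho_d$ and $\xi$ small completes the proof. ∎

The proof uses only $P(d)>0$ and $\mu<\infty$, so it also covers random $d$-regular networks. There the constants in (a) and (b) are attained by equal weights. This follows from Friedman's theorem [21], by which the nontrivial adjacency eigenvalues have modulus at most $2\sqrt{d-1}+o(1)$ w.h.p.

## VI. Understanding the Effect of Heterogeneity

Theorem 1 rests on the inequality $jk_j^2\ge cN$, which fails for the hubs when $\gamma>3$. We now show that the resulting loss affects every scheme with unit inputs.

**Theorem 3.** *Let $\gamma>3$. There is $c_0>0$ such that every sequence of unit-input schemes of range $r\le c_0\ln N$ satisfies*

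$$\limsup_{N\to\infty}\Pr\big(|\lambda_i-1|\le c_0\text{ for all }i\ge2\big)<1 .$$

The order $\ln N$ is correct. The network is w.h.p. connected with diameter $O(\ln N)$ [22], and the scheme (1) is optimal once $r$ reaches the diameter.

*Proof.* Call the event in the theorem *success*. Suppose that its probability tends to 1 along a subsequence, and restrict to that subsequence. We first exclude a leader, and then show that success without a leader is unlikely.

Fix $2<p<\gamma-1$ and put

$$\varepsilon=\tfrac13\left(\tfrac12-\tfrac1p\right),\qquad s=N^{1/2-2\varepsilon}=N^{1/p+\varepsilon},\qquad\ell=\lfloor\delta\ln N\rfloor .$$

Take $\delta$ so small that $C^\ell\le N^{\varepsilon/2}$ for each constant $C$ below. The constant $c_0$ is chosen last. W.h.p.

$$k_{\max}\le N^{1/p},\qquad\sum_ik_i^2\le CN.\tag{7}$$

Given such degrees, w.h.p. the nodes of every view of range $\ell$ carry at most $s$ half-edges. To see this, consider the first $\sqrt N$ steps of a breadth-first exploration. Each adds at most $k_{\max}$ half-edges, with conditional mean at most $C$. By Chernoff's bound, w.h.p. the first $m$ steps add at most $C(m+k_{\max}\ln N)$ half-edges, for all starting nodes and all $m\le\sqrt N$. Induction on the depth gives the bound $C^\ell k_{\max}\ln N\le s$.

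*Step 1: W.h.p. there is no leader.* Two leaders rule out success. It is therefore enough to reach a contradiction from the assumption that there is exactly one leader with probability at least $\theta>0$ along a further subsequence.

A *pattern* $\alpha$ is a set of nodes with prescribed degrees, together with $m(\alpha)$ prescribed pairs among their half-edges. Let $\mathcal E$ be the event $|L-\mu N|\le N^{1/2+\varepsilon}$, which holds w.h.p. Uniformly over patterns with $O(s)$ half-edges,

$$\Pr(\alpha\text{ occurs and }\mathcal E\text{ holds})=(1+o(1))\,\pi(\alpha),\qquad\pi(\alpha)=(\mu N)^{-m(\alpha)}\prod_{u\in\alpha}P(k_u).\tag{8}$$

Indeed, given the degrees, the pairs have probability $\prod_{i\le m(\alpha)}(L-2i+1)^{-1}$, and $sN^{-1/2+\varepsilon}\to0$. Prescribing the degrees of $\alpha$ changes the probabilities of $\mathcal E$ and of an even sum by $o(1)$. The weight $\pi$ is multiplicative over node-disjoint patterns and invariant under permutations of the nodes.

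Put $A=\lceil5/\varepsilon\rceil$ and $\ell_a=5^ar$ for $0\le a\le A$. Take $c_0$ so small that $\ell_A+r\le\ell$. Call a leader *isolated at scale* $a$ if no other leader lies within distance $\ell_a$ and its view of range $\ell_a+r$ carries at most $s$ half-edges. This property is determined by that view.

Let $Y_a$ count these leaders, and put $\Lambda_a=\mathbb E[Y_a1_{\mathcal E}]$. Then $N\ge\Lambda_0\ge\dots\ge\Lambda_A\ge\theta/2$. Hence some $a<A$ satisfies $\Lambda_a\le N^{\varepsilon/4}\Lambda_{a+1}$. Write $Y=Y_{a+1}$ and $\Lambda=\Lambda_{a+1}$. We claim that the factorial moments obey

$$\mathbb E[(Y)_m1_{\mathcal E}]=(1+o(1))\Lambda^m,\qquad m=2,3,4.\tag{9}$$

Consider first the $m$-tuples of leaders whose views at scale $a+1$ are node-disjoint. By Eq. (8) and the independence of labels, they contribute $(1+o(1))\Lambda^m$. Here permutation invariance shows that imposing disjointness costs only a factor $1-O(s^2/N)$.

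In any other tuple, the views at scale $a$ are still disjoint, because $\ell_{a+1}\ge2(\ell_a+r)$. Two of these smaller views are joined by a path of length at most $2\ell$ whose interior avoids all of them. The path lies in two of the larger views, so its nodes carry at most $2s$ half-edges.

We sum Eq. (8) over the smaller views and the path. There are $O(s^2)$ choices for the end half-edges of the path. Each interior node contributes the constant $\sum_kk(k-1)P(k)/\mu$, and the last pair contributes $1/(\mu N)$. The total is

$$O\big(\Lambda_a^ms^2C^\ell/N\big)=O\big(\Lambda^mN^{\varepsilon-4\varepsilon+\varepsilon/2}\big)=o(\Lambda^m).$$

This proves Eq. (9). Since $[(Y)_2]^2=(Y)_4+4(Y)_3+2(Y)_2$, the Cauchy–Schwarz inequality yields

$$\Pr(Y\ge2)\ge(1+o(1))\frac{\Lambda^2}{\Lambda^2+4\Lambda+2}.$$

This is bounded away from zero, which contradicts success w.h.p.

*Step 2: Success without a leader cannot hold w.h.p.* By Step 1 we can fix degree sequences satisfying Eq. (7) for which success without a leader has conditional probability tending to 1.

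Let $n$ be the largest odd integer not exceeding $\ell/2$. Take $c_0$ so small that $r\le n$ and $c_0^n\le N^{-2}$. Put $X=\operatorname{tr}w^n$. Without a leader we have $w=I-G$, so w.h.p.

$$|X-1|\le1/N.\tag{10}$$

We will show that $X$ fluctuates by more than this.

A multigraph $F$ with $e=O(\ell)$ links has an expected number of copies of at most $(L-2e)^{-e}\prod_{v\in F}\sum_ik_i^{\deg_Fv}$. Call a cycle *short* if its length is between 3 and $n$. With Eq. (7), this estimate gives three bounds.

- The expected number of short cycles is at most $C^\ell$.
- The expected number of connected subgraphs with $O(\ell)$ links, minimum degree at least 2, and one more link than nodes is at most $C^\ell k_{\max}^2/N=o(1)$.
- The expected number $f_v$ of short cycles within distance $n+r$ of a given node $v$ is at most $C^\ell k_vk_{\max}/N$. This follows by counting cycles with a path to $v$. In particular, $\sum_vf_v^2=o(1)$.

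The *chart* of a short cycle is the union of the views of range $n+r$ of its nodes. Call it *clean* if it carries at most $ns$ half-edges and contains no other cycle, counting loops and double pairs as cycles. W.h.p. all charts are clean.

For a clean chart $\alpha$, let $W(\alpha)\ge0$ be the contribution to $X$ of the closed walks that use every link of its cycle. This number is determined by the chart and its labels. No walk is counted for two clean charts, and every closed walk of odd length contains a cycle. Therefore

$$X\ge\sum_{\alpha\text{ clean}}W(\alpha),\tag{11}$$

with equality when all charts are clean.

Let $\mathcal S$ be the event that Eq. (10) holds, all charts are clean, and there are at most $\sqrt N$ of them. Then $\Pr(\mathcal S)\to1$. Call a clean chart *heavy* if $W(\alpha)>2/N$. Let $V$ count the heavy charts and put $\nu=\mathbb EV$. On $\mathcal S$ we have $V\ge1$, so $\nu\ge1-o(1)$.

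Two node-disjoint clean charts occur together with probability at most $1+o(1)$ times the product of their probabilities, since $(ns)^2=o(N)$. Two distinct overlapping clean charts have disjoint cycles joined by a path of length $O(\ell)$. By the second bound above, such pairs have expected number $o(1)$. Hence $\mathbb EV^2\le(2+o(1))\nu^2$, and the Cauchy–Schwarz inequality gives

$$\mathbb E[V1_{\mathcal S}]=(1-o(1))\nu.\tag{12}$$

We estimate the same quantity again, using a switching coupling that is standard in Poisson approximation [23]. Given a sample $\omega$ and a possible heavy chart $\alpha$, overwrite the labels on $\alpha$ and insert its pairs one at a time. To insert $xy$ when $xx'$ and $yy'$ are present, replace these two pairs by $xy$ and $x'y'$. The result $\omega^\alpha$ has the law of $\omega$ conditioned on $\alpha$. Every original pair that avoids the nodes of $\alpha$ is preserved.

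Suppose that $\omega\in\mathcal S$ and that $\alpha$ shares no node with any chart of $\omega$. All those charts then survive, and Eq. (11) gives

$$X(\omega^\alpha)\ge X(\omega)+W(\alpha)>1+1/N.$$

So $\omega^\alpha\notin\mathcal S$. Sum over the heavy charts, weighted by their probabilities and integrated over their labels. The total weight of those containing a node $v$ is at most $f_v$. The probability that a chart of $\omega$ contains $v$ is also at most $f_v$. Thus

$$\mathbb E[V1_{\mathcal S}]\le\nu\Pr(\mathcal S^c)+\sum_vf_v^2=o(\nu).$$

This contradicts Eq. (12). ∎

## VII. Discussion and Conclusion

For $2<\gamma\le3$, Theorems 1 and 2 locate the onset of optimal synchronizability within a window of bounded width about $\log_{d-1}\ln N$. The same window describes the breaking effect of Ref. [6]. The probability that the gradient network (1) breaks tends to 1 below the window, by Theorem 2(c), and to 0 above it.

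The results also limit what can be gained by tuning a local scheme. In this ensemble the M-scheme and the W-scheme have

$$R\ge\frac{d+2\sqrt{d-1}}{d-2\sqrt{d-1}}-o(1)$$

w.h.p. for every value of their exponents. For $d=3$ the constant is $17+12\sqrt2\approx34$. After $\log_{d-1}\ln N+O(1)$ rounds of communication, the scheme (1) has $R=1$. One more round gives the diagonalizable scheme (2), with $R=1+O(\sqrt\eta)$.

Heterogeneity plays a precise role. With global information every connected network can be made optimal [8], so the optimal spectrum does not distinguish one topology from another. The information needed to reach it does. For unit inputs, the required range is of order $\ln\ln N$ when $\gamma\le3$ and of order $\ln N$ when $\gamma>3$. This gives a rigorous form to the advantage of scale-free networks proposed in Ref. [6].

Some limitations remain. The results are asymptotic, and we have not optimized the constants. They concern uncorrelated networks and do not cover the growing networks simulated in Ref. [6]. Theorem 3 gives a failure probability bounded away from zero, and it assumes that no leader is appointed from outside. Finally, we have treated linear stability only. Oriented trees can have long transients [8,10], and it remains to determine the range needed to optimize the transient as well as the spectrum.
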